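\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\scp}{\mathrm{sc}}

\title[Supercharacter theories of $S_n$ and $A_n$]
{The supercharacter theories of the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
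We classify the supercharacter theories of the symmetric group $S_n$ and the alternating group $A_n$ for all sufficiently large $n$. The group $S_n$ has exactly four. The group $A_n$ has exactly $2^{\scp(n)}+1$, where $\scp(n)$ is the number of self-conjugate partitions of $n$, and all but the coarsest separate permutations of different cycle types. It follows that a single nondegenerate class function generates all the class functions of $S_n$, and that these groups have only trivial distance-regular normal Cayley graphs. We also determine when the set partition theory of the unipotent upper-triangular groups is their finest integral theory.
\end{abstract}

\maketitle

\section{Introduction}

The Hopf algebra of symmetric functions is built from the irreducible characters of the symmetric groups. Its analogue in noncommuting variables is built from supercharacters of the unipotent upper-triangular groups $U_n(q)$ \cite{AIM}, and this construction lifts to a Hopf monoid \cite{ABT}. The second construction depends on the choice of a supercharacter theory. Baker-Jarvis, Bergeron and Thiem \cite{BBT} point out that there is in general no canonical choice, and they suggest that Keller's finest integer-valued theory \cite{Ke} should be a distinguished one. To know how much choice there really is, one has to know all the supercharacter theories of a group. In this paper we find them all for the symmetric and alternating groups of large degree.

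Supercharacter theories were defined by Diaconis and Isaacs \cite{DI}. Hendrickson \cite{He} identified them with the Schur rings contained in the center of the group algebra; they are also the fusions of the association scheme of conjugacy classes. They have been classified for cyclic groups, through the work of Leung and Man \cite{LM}, and for some other solvable families such as the dihedral groups \cite{La}. Burkett, Lamar, Lewis and Wynn \cite{BLLW} showed that the only groups with exactly two theories are $\mathbb{Z}/3\mathbb{Z}$, $S_3$ and $\mathrm{Sp}_6(2)$. We know of no earlier classification for an infinite family of nonabelian simple groups.

We prove that for large $n$ the group $S_n$ has exactly four supercharacter theories (Theorem~\ref{thm:S}). We also prove that the theories of $A_n$ other than the coarsest form a Boolean lattice, whose coarsest member is the partition by cycle type (Theorem~\ref{thm:A}). These theories are easy to write down, and computations for small groups (see \cite{La}) suggest that there are no others. Our contribution is the proof of completeness. Some lower bound on $n$ is necessary, since the outer automorphism of $S_6$ gives a fifth theory. We do not obtain an explicit bound, so the classification for moderate $n$ remains open.

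The main difficulty is to exclude a theory with a few very large superclasses, in which the character sums agree by accident. We do this by evaluating the orthogonality relations at a long cycle. Only characters of at most exponential degree are nonzero there, while $|S_n|$ grows faster than exponentially. This forces a very small superclass or a very small set of characters. In both cases Roichman's character bound \cite{Ro} produces a superclass whose elements move few points. One step uses commutators with $3$-cycles, an idea that goes back to Jordan and Bochert. The rest of the proof is exact. It is in the spirit of the theorem of Farahat and Higman \cite{FH} that the number of cycles generates the center of the group algebra of $S_n$.

Section~\ref{sec:prelim} collects the character theory that we need, and Section~\ref{sec:narrow} contains the asymptotic part of the argument. Sections~\ref{sec:A} and \ref{sec:S} classify the theories of $A_n$ and $S_n$, and Section~\ref{sec:cons} draws two consequences. In Section~\ref{sec:U} we return to $U_n(q)$ and answer the question about integrality raised in \cite{BBT}.

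\section{Preliminaries}\label{sec:prelim}

Our definition of a supercharacter theory follows \cite{DI,BBT}. For the characters of $S_n$ and $A_n$ we refer to \cite{JK,Ma}.

\subsection{Supercharacter theories}
Let $G$ be a finite group. We write $\one_K$ for the indicator function of $K\subseteq G$, and $\delta=\one_{\{1\}}$. For $\chi\in\Irr(G)$ and $X\subseteq \Irr(G)$, let
$$\hat\chi=\frac{\chi}{\chi(1)},\qquad \sigma_X=\sum_{\chi\in X}\chi(1)\chi,\qquad m_X=\sigma_X(1)=\sum_{\chi\in X}\chi(1)^2.$$
A \emph{supercharacter theory} of $G$ consists of a partition $\cK$ of $G$ into unions of conjugacy classes and a partition $\cX$ of $\Irr(G)$ such that
\begin{itemize}
\item $|\cK|=|\cX|$,
\item $\sigma_X$ is constant on $K$ for all $X\in\cX$ and $K\in\cK$,
\item $\{1\}\in\cK$ and $\{\one_G\}\in\cX$.
\end{itemize}
We call the members of $\cK$ \emph{superclasses} and the members of $\cX$ \emph{parts}. The superclass containing $g$ is denoted $K(g)$.

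Let $\cA$ be the space of functions that are constant on superclasses. It has the two orthogonal bases $\{\one_K\}_{K\in\cK}$ and $\{\sigma_X\}_{X\in\cX}$. The first shows that $\cA$ is closed under pointwise products and complex conjugation. The second shows that it is closed under the convolution
$$(f*h)(g)=\sum_{x\in G}f(x)h(x^{-1}g),$$
since the functions $\chi(1)\chi/|G|$ are orthogonal idempotents for $*$. Since $\sigma_X(g^{-1})=\overline{\sigma_X(g)}$, it is also closed under $f(g)\mapsto f(g^{-1})$.

Conversely, a unital subalgebra of $\mathbb{C}^r$ is spanned by the indicator functions of the blocks of a partition. Hence any space of class functions that contains $\delta$ and $\one_G$ and is closed under both products comes from a unique supercharacter theory. We identify the theory with $\cA$.

We will use three facts repeatedly.
\begin{enumerate}
\item[(S1)] The level sets of a function in $\cA$ are unions of superclasses.
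\item[(S2)] For $f\in\cA$, the ratio $\langle f,\chi\rangle/\chi(1)$ depends only on the part containing $\chi$. In particular, so does $\sum_{x\in K}\hat\chi(x)$ for $K\in\cK$.
\item[(S3)] For $g\in G$,
$$\frac{|G|}{|K(g)|}=\sum_{X\in\cX}\frac{|\sigma_X(g)|^2}{m_X}.$$
\end{enumerate}
For (S3), note that both sides equal $\sum_f|f(g)|^2$, where $f$ runs over an orthonormal basis of $\cA$.

\subsection{Characters of $S_n$ and $A_n$}\label{sec:chars}
From now on $n\ge 7$ and $G$ is $S_n$ or $A_n$. For $g\in S_n$, let $c_j(g)$ be the number of cycles of length $j$, and let $s(g)=n-c_1(g)$ be the number of points moved. Let $\chi^\lambda$ be the irreducible character of $S_n$ indexed by $\lambda\vdash n$, and let $\lambda'$ be the conjugate partition. We write $\chi'=\sgn\cdot\chi$, so that $(\chi^\lambda)'=\chi^{\lambda'}$. The \emph{standard character} is
$$\rho=\chi^{(n-1,1)}=c_1-1.$$

If $\lambda\ne\lambda'$, then $\chi^\lambda$ remains irreducible on $A_n$. If $\lambda=\lambda'$, then $\chi^\lambda$ vanishes on odd permutations and restricts to a sum $\chi^\lambda_++\chi^\lambda_-$ of two irreducible characters. Let $\mu=(\mu_1,\dots,\mu_d)$ list the diagonal hook lengths of $\lambda$, so $d\le\sqrt n$. The permutations of cycle type $\mu$ form two classes $C^+_\lambda$ and $C^-_\lambda$ of $A_n$, and these are the only cycle types that split. Off these two classes, $\chi^\lambda_\pm=\chi^\lambda/2$. On them $\chi^\lambda$ takes a value $\eta_\lambda\in\{1,-1\}$, and $\chi_+^\lambda$ and $\chi_-^\lambda$ take the two values
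\begin{equation}\label{eq:split}
\tfrac12\Big(\eta_\lambda\pm\sqrt{\eta_\lambda\,\mu_1\cdots\mu_d}\Big)
\end{equation}
in opposite orders. In particular, $\chi^\lambda_+-\chi^\lambda_-$ is a nonzero multiple of $\one_{C^+_\lambda}-\one_{C^-_\lambda}$.

Let $T$ be the set of $3$-cycles. It is a single conjugacy class of $G$, of size $n(n-1)(n-2)/3$. For $t\in T$ we have
\begin{equation}\label{eq:theta}
\one_T*\chi^\lambda=\theta_\lambda\chi^\lambda,\qquad\text{where}\quad \theta_\lambda=|T|\,\hat\chi^\lambda(t)=\sum_{(i,j)\in\lambda}(j-i)^2-\binom n2 .
\end{equation}

A \emph{long cycle} is a cycle of length $n$ or $n-1$. One of these lengths gives an even permutation and the other an odd one. By the Murnaghan--Nakayama rule, $\chi^\lambda(z)\in\{0,1,-1\}$ for a long cycle $z$. If $z$ has length $n$, the value is nonzero exactly when $\lambda$ is a hook. If $z$ has length $n-1$, it is nonzero exactly when $\lambda$ is $(n)$, $(1^n)$, or a \emph{near-hook} $(n-k,2,1^{k-2})$ with $2\le k\le n-2$.

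\subsection{Character estimates}
The \emph{level} of $\lambda\vdash n$ is $n-\max(\lambda_1,\lambda'_1)$. We assign the same level to $\chi^\lambda$ and to its constituents on $A_n$. The characters of level $0$ are the linear ones, and those of level $1$ are $\rho$ and $\rho'$.

The following is the only deep result that we use.

\begin{theorem}[Roichman \cite{Ro}]\label{thm:Ro}
There are constants $b_0>0$ and $0<q_0<1$ such that for all $n>4$, all $\lambda\vdash n$ and all $g\in S_n$,
$$|\hat\chi^\lambda(g)|\le\max\Big\{\frac{\lambda_1}{n},\frac{\lambda'_1}{n},q_0\Big\}^{b_0s(g)}.$$
\end{theorem}

\begin{lemma}\label{lem:est}
There is a constant $b>0$ such that the following hold for all sufficiently large $n$ and all $\chi\in\Irr(G)$. Here $k$ is the level of $\chi$.
\begin{enumerate}
\item For $t\in T$,
$$\chi(1)\ge\frac12\Big(\frac{n}{2e(n-k)}\Big)^n\qquad\text{and}\qquad\hat\chi(t)\ge\Big(1-\frac kn\Big)^3-\frac5n.$$
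\item For $g\in G$, we have $|\hat\chi(g)|\le\exp(-bks(g)/n)$.
\item For $j\ge0$, the sum of $\psi(1)^2$ over all $\psi\in\Irr(G)$ of level at most $j$ is at most $6n^{2j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a constituent of $\chi^\lambda$, and put $m=n-k$.

(1) Every hook of $\lambda$ has length at most $2m$. The hook length formula gives
\begin{equation}\label{eq:hook}
\chi^\lambda(1)\ge\frac{n!}{(2m)^n}\ge\Big(\frac{n}{2em}\Big)^n,
\end{equation}
and $\chi(1)\ge\chi^\lambda(1)/2$. The boxes in the first row or the first column contribute at least $(m-1)^3/3$ to the sum in \eqref{eq:theta}, so $3\theta_\lambda\ge m^3-\frac92n^2$. Since $\hat\chi(t)=\hat\chi^\lambda(t)$, the second bound follows.

(2) We have $1-k/n\le e^{-k/n}$ and $q_0\le q_0^{k/n}$. Theorem~\ref{thm:Ro} therefore gives the bound whenever $\hat\chi(g)=\hat\chi^\lambda(g)$.

The remaining case is $\chi=\chi^\lambda_\pm$ and $g\in C_\lambda^+\cup C_\lambda^-$. Then $|\chi(g)|\le n^{\sqrt n/2}$ by \eqref{eq:split}. If $\lambda_1\le n/6$, then $\chi^\lambda(1)\ge(3/e)^n$ by \eqref{eq:hook}. Otherwise $\lambda=\lambda'$ contains the hook $(a,1^{a-1})$ with $a=\lceil n/6\rceil$, and
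$$\chi^\lambda(1)\ge\binom{2a-2}{a-1}\ge2^{a-1}.$$
In both cases $\chi^\lambda(1)\ge(1.1)^n$ for large $n$, and so $|\hat\chi(g)|\le e^{-n/20}$. Since $ks(g)/n\le n$, it suffices to take $b\le1/20$.

(3) If $\lambda=(n-i,\nu)$, then $\chi^\lambda(1)\le\binom ni\chi^\nu(1)$. The partitions with $\lambda_1=n-i$ thus contribute at most $\binom ni^2i!\le n^{2i}/i!$. Summing over $i\le j$ and allowing for conjugates gives at most $2en^{2j}$. The sum for $A_n$ is half of the sum for $S_n$.
\end{proof}

For permutations that move few points, the standard character dominates all characters of higher level.

\begin{lemma}\label{lem:dom}
There is a constant $0<\varepsilon<1$ such that for all sufficiently large $n$,
$$|\hat\chi(g)|<\hat\rho(g)$$
whenever $\chi\in\Irr(G)$ has level at least $2$ and $g\in G$ satisfies $0<s(g)\le\varepsilon n$.
\end{lemma}

\begin{proof}
Put $s=s(g)$. Since $\hat\rho(g)=1-s/(n-1)$, it suffices to show that $|\hat\chi(g)|\le1-3s/(2n)$. Take $\varepsilon\le1/4$. If $\chi$ has level $k\ge4/b$, then Lemma~\ref{lem:est}~(2) gives
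$$|\hat\chi(g)|\le e^{-4s/n}\le1-2s/n.$$

Now let $2\le k<4/b$. For large $n$ we may assume, after conjugating the partition, that $\chi$ is $\chi^{(n-k,\nu)}$ or its restriction, where $\nu\vdash k$. There is a polynomial $P_\nu$, independent of $n$, with $\chi^{(n-k,\nu)}=P_\nu(c_1,\dots,c_k)$. It has degree $k$ when $c_j$ is given degree $j$ \cite[I.7, Example~14]{Ma}.

Let $Q(x)=P_\nu(x,0,\dots,0)$. Then $Q(n)=\chi(1)$, which has order $n^k$ by the hook length formula, so $Q$ has degree exactly $k$. A monomial of $P_\nu$ that involves some $c_j$ with $j\ge2$ is $O(sn^{k-2})$ at $g$. Hence
$$\hat\chi(g)=\frac{Q(n-s)}{Q(n)}+O\Big(\frac{s}{n^2}\Big)=1-\frac{ks}{n}+O\Big(\frac{s^2}{n^2}\Big),$$
with constants that depend only on $\nu$. Only finitely many $\nu$ occur. For small enough $\varepsilon$ the right-hand side is therefore positive and at most $1-3s/(2n)$.
\end{proof}

We fix $b$ and $\varepsilon$ for the rest of the paper.

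\section{Narrow superclasses}\label{sec:narrow}

In this section we show that a supercharacter theory either is very coarse or detects the number of fixed points of an even permutation. Throughout the section $n$ is sufficiently large, and $\cA$ is a supercharacter theory of $G$.

\begin{theorem}\label{thm:tri}
One of the following holds.
\begin{enumerate}
\item[(a)] The set $G\setminus\{1\}$ is a superclass.
\item[(b)] We have $G=S_n$, and $A_n\setminus\{1\}$ is a superclass.
\item[(c)] The functions $\one_T$, $\one_{A_n}$ and $\one_{A_n}c_1$ belong to $\cA$.
\end{enumerate}
\end{theorem}

Call a superclass $K\ne\{1\}$ \emph{narrow} if $s(g)\le\varepsilon n$ for all $g\in K$. Before proving the theorem, we show that a narrow superclass implies (c), and we give two ways to find one.

\subsection{The part containing the standard character}

\begin{lemma}\label{lem:narrow}
If $\cA$ has a narrow superclass, then \textup{(c)} holds.
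\end{lemma}

\begin{proof}
Let $K$ be narrow, and let $X$ be the part containing $\rho$. If $\chi$ has level at least $2$, then Lemma~\ref{lem:dom} gives
$$\Big|\sum_{x\in K}\hat\chi(x)\Big|<\sum_{x\in K}\hat\rho(x),$$
so $\chi\notin X$ by (S2). Thus $X=\{\rho\}$ if $G=A_n$, and $\rho\in X\subseteq\{\rho,\rho',\sgn\}$ if $G=S_n$. In both cases
$$\sigma_X=(n-1)(c_1-1)(1+\alpha\,\sgn)+\beta\,\sgn\qquad\text{for some }\alpha,\beta\in\{0,1\}.$$
On $A_n$ this is a strictly increasing affine function of $c_1$. The permutations with exactly $n-3$ fixed points are the $3$-cycles, and on them $\sigma_X$ takes the value
$$v=(1+\alpha)(n-1)(n-4)+\beta.$$

No odd permutation $g$ has $\sigma_X(g)=v$. Indeed, if $\alpha=1$, then $\sigma_X(g)=-\beta$. If $\alpha=0$, then $\sigma_X(g)=v$ implies that $n-1$ divides $2\beta$. Then $\beta=0$ and $c_1(g)=n-3$, so $g$ would be a $3$-cycle.

Hence $T$ is a level set of $\sigma_X$, and $\one_T\in\cA$ by (S1). A high convolution power of $\delta+\one_T$ has support $A_n$, so $\one_{A_n}\in\cA$. Finally, $\one_{A_n}\sigma_X\in\cA$ gives $\one_{A_n}c_1\in\cA$.
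\end{proof}

\subsection{Small superclasses and small parts}

\begin{lemma}\label{lem:smallK}
If $\cA$ has a superclass $K\ne\{1\}$ with $|K|\le e^{-n}|G|$, then it has a narrow superclass.
\end{lemma}

\begin{proof}
Consider the function
$$\varphi(g)=\frac{|K\cap gK|}{|K|}=\frac{(\one_K*\one_{K^{-1}})(g)}{|K|},$$
which belongs to $\cA$.

We first find $h\ne1$ for which $\varphi(h)$ is not too small. The centralizer of $A_n$ in $S_n$ is trivial, so for each $x\in K$ we can choose a $3$-cycle $t$ that does not commute with $x$. The element $h_x=txt^{-1}x^{-1}$ is a product of two $3$-cycles. It is not the identity, it moves at most six points, and $h_xx\in K$. At most $n^6$ permutations move at most six points, so some $h\ne1$ equals $h_x$ for at least $|K|/n^6$ elements $x$. For this $h$,
\begin{equation}\label{eq:lower}
\varphi(h)\ge n^{-6}.
\end{equation}

Next we expand $\varphi$ in irreducible characters:
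$$\varphi=\sum_{\chi\in\Irr(G)}w_\chi\hat\chi,\qquad\text{where}\quad w_\chi=\frac{1}{|G||K|}\Big|\sum_{x\in K}\chi(x)\Big|^2\le e^{-n}\chi(1)^2.$$
The weights $w_\chi$ are nonnegative and sum to $\varphi(1)=1$. Let $j=\lfloor n/(4\log n)\rfloor$. By Lemma~\ref{lem:est}~(3), the characters of level at most $j$ have total weight at most $6e^{-n/2}$. Applying Lemma~\ref{lem:est}~(2) to the others, we find that
$$\varphi(g)\le6e^{-n/2}+e^{-b\varepsilon j}<n^{-6}\qquad\text{whenever }s(g)>\varepsilon n.$$
Since $\varphi$ is constant on $K(h)$, this and \eqref{eq:lower} show that $K(h)$ is narrow.
\end{proof}

\begin{lemma}\label{lem:smallX}
If $\cA$ has a part $X$ that contains a nonlinear character and satisfies $m_X\le e^{4n}$, then it has a narrow superclass.
\end{lemma}

\begin{proof}
Let $t\in T$. We show that $K(t)$ is narrow.

Let $\chi\in X$ have level $k$. Since $\chi(1)\le e^{2n}$, the first bound in Lemma~\ref{lem:est}~(1) gives $1-k/n\ge1/(4e^3)$. The second then gives $\hat\chi(t)\ge\gamma$, where $\gamma=\frac12(4e^3)^{-3}$. Fix a constant $k_1$ with $e^{-b\varepsilon k_1}<\gamma$.

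Suppose that $s(g)>\varepsilon n$. By Lemma~\ref{lem:est} we have, for large $n$,
\begin{align*}
|\hat\chi(g)|&\le e^{-b\varepsilon k_1}<\gamma\le\hat\chi(t)&&\text{if }k\ge k_1,\\
|\hat\chi(g)|&\le e^{-b\varepsilon}<(1-k_1/n)^3-5/n\le\hat\chi(t)&&\text{if }1\le k<k_1,\\
|\hat\chi(g)|&=1=\hat\chi(t)&&\text{if }k=0.
\end{align*}
Multiply by $\chi(1)^2$ and sum over $X$. Some character in $X$ has $k\ge1$, so $|\sigma_X(g)|<\sigma_X(t)$. Hence $g\notin K(t)$.
\end{proof}

\subsection{Long cycles}

\begin{lemma}\label{lem:long}
If $z\in A_n$ is a long cycle, then $\sum_{\chi\in\Irr(G)}\chi(1)|\chi(z)|\le e^n$.
\end{lemma}

\begin{proof}
At most $n$ partitions $\lambda$ have $\chi^\lambda(z)\ne0$. Each contains a hook of size $n-1$, so $\chi^\lambda(1)\le n2^n$ by the branching rule. By Section~\ref{sec:chars}, the constituents of $\chi^\lambda$ on $G$ vanish at $z$ when $\chi^\lambda(z)=0$, and otherwise their values at $z$ have modulus at most $\sqrt n$. The sum is thus at most $n^{5/2}2^n$.
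\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Lemma~\ref{lem:narrow}, we may assume that no superclass is narrow. By Lemma~\ref{lem:smallX}, every part $X$ that contains a nonlinear character then has $m_X>e^{4n}$. The other parts are $\{\one_G\}$ and possibly, when $G=S_n$, the part $\{\sgn\}$.

Let $H=A_n$ if $G=S_n$ and $\{\sgn\}$ is a part, and let $H=G$ otherwise. Then $H$ is a union of superclasses, and exactly $[G:H]$ parts consist of linear characters.

Let $z\in A_n$ be a long cycle, so that $K(z)\subseteq H$. By (S3) and Lemma~\ref{lem:long},
$$\frac{|G|}{|K(z)|}\le[G:H]+e^{-4n}\Big(\sum_{X\in\cX}|\sigma_X(z)|\Big)^2\le[G:H]+e^{-2n}.$$
Therefore $|H\setminus K(z)|\le e^{-2n}|G|$. By Lemma~\ref{lem:smallK}, the only superclass contained in $H\setminus K(z)$ is $\{1\}$. So $K(z)=H\setminus\{1\}$, which is (a) or (b).
\end{proof}

\section{Supercharacter theories of the alternating groups}\label{sec:A}

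We now show that the number of fixed points and the class of $3$-cycles together recover the whole cycle type. This step is exact, and we state it so that it also applies to the odd permutations.

\subsection{Counting cycles}

\begin{proposition}\label{prop:cycles}
Let $n\ge7$, let $\cA$ be a supercharacter theory of $G$, and let $D\subseteq G$ be a coset of $A_n$. If $\one_T$, $\one_D$ and $\one_Dc_1$ belong to $\cA$, then $\one_Df\in\cA$ for every class function $f$ of $S_n$.
\end{proposition}

\begin{proof}
Let $\cB$ be the space of class functions $f$ of $S_n$ with $\one_Df\in\cA$. It contains the constants and $c_1$, and it is closed under pointwise products. It is also closed under $f\mapsto\one_T*f$, because $T\subseteq A_n$ implies
$$\one_D(\one_T*f)=\one_T*(\one_Df).$$
A permutation has at most one cycle of length greater than $n/2$, so the functions $c_k$ with $k\le n/2$ separate the conjugacy classes of $S_n$. It therefore suffices to show, by induction on $k$, that these functions lie in $\cB$.

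Let $2\le k\le n/2$, and suppose that the unital algebra $\cP$ generated by $c_1,\dots,c_{k-1}$ under pointwise products is contained in $\cB$. For a class function $f$ of $S_i$, put
$$I_i(f)=\Ind_{S_i\times S_{n-i}}^{S_n}(f\otimes\one).$$
If $f$ is the indicator function of the class with $m_j$ cycles of length $j$ for each $j$, then $I_i(f)=\prod_j\binom{c_j}{m_j}$. Hence $I_i(f)\in\cP$ for $i<k$, and
$$I_k(f)\equiv f(y)\,c_k\pmod{\cP},\qquad\text{where $y\in S_k$ is a $k$-cycle.}$$

For $\nu\vdash i\le k$, Pieri's rule says that $I_i(\chi^\nu)$ is $\chi^{(n-i,\nu)}$ plus characters $\chi^\lambda$ with $\lambda_1>n-i$. Induction on $i$ shows that $\chi^\lambda\in\cP$ whenever $\lambda_1>n-k$. Taking $i=k$, and $\nu=(k)$ or $\nu=(1^k)$, we obtain
$$\chi^{(n-k,k)}\equiv c_k\qquad\text{and}\qquad\chi^{(n-k,1^k)}\equiv(-1)^{k-1}c_k\pmod{\cP}.$$
Thus $F=\chi^{(n-k,k)}+(-1)^k\chi^{(n-k,1^k)}$ lies in $\cP$. By \eqref{eq:theta},
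$$\one_T*F\equiv\big(\theta_{(n-k,k)}-\theta_{(n-k,1^k)}\big)c_k\pmod{\cP},$$
and the coefficient is
$$\sum_{j=-1}^{k-2}j^2-\sum_{j=1}^kj^2=-2k(k-1)\ne0.$$
Since $\one_T*F\in\cB$, we conclude that $c_k\in\cB$.
\end{proof}

For example, when $k=2$ the function in the proof is $F=c_1^2-3c_1+1$, and $\one_T*F$ equals $-4c_2$ plus a polynomial in $c_1$.

\subsection{The classification}
Let $Y$ be a set of self-conjugate partitions of $n$. Partition $A_n$ by cycle type, and then separate $C_\lambda^+$ from $C_\lambda^-$ for each $\lambda\in Y$. Let $\cA_Y$ be the space of functions constant on the resulting blocks.

\begin{theorem}\label{thm:A}
For all sufficiently large $n$, the supercharacter theories of $A_n$ are the theory with superclasses $\{1\}$ and $A_n\setminus\{1\}$, and the theories $\cA_Y$. In particular, there are exactly $2^{\scp(n)}+1$ of them.
\end{theorem}

\begin{proof}
By Section~\ref{sec:chars}, the space $\cA_Y$ is spanned by the restrictions of the characters $\chi^\lambda$ together with the characters $\chi_\pm^\lambda$ for $\lambda\in Y$. It is therefore closed under convolution, and so it is a supercharacter theory. Different sets $Y$ give different theories.

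Conversely, let $\cA$ be a theory in which $A_n\setminus\{1\}$ is not a superclass. Then case (c) of Theorem~\ref{thm:tri} holds. By Proposition~\ref{prop:cycles} with $D=A_n$, each superclass consists of permutations of a single cycle type. Superclasses are unions of conjugacy classes of $A_n$, so the only remaining choice is which pairs $C_\lambda^+$, $C^-_\lambda$ to separate.
\end{proof}

\begin{remark}
By \eqref{eq:split}, the finest integer-valued theory of $A_n$ is $\cA_Y$, where $Y$ consists of those $\lambda$ for which $\eta_\lambda\mu_1\cdots\mu_d$ is a perfect square. The theory $\cA_\emptyset$ is canonical in the opposite sense: for large $n$, every theory with more than two superclasses refines it.
\end{remark}

\section{Supercharacter theories of the symmetric groups}\label{sec:S}

For $S_n$ it remains to determine how the odd permutations can be divided into superclasses.

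\begin{theorem}\label{thm:S}
For all sufficiently large $n$, the group $S_n$ has exactly four supercharacter theories. Their superclasses are
\begin{enumerate}
\item $\{1\}$ and $S_n\setminus\{1\}$;
\item $\{1\}$, $A_n\setminus\{1\}$ and $S_n\setminus A_n$;
\item the conjugacy classes of $S_n$ contained in $A_n$, and $S_n\setminus A_n$;
\item the conjugacy classes of $S_n$.
\end{enumerate}
\end{theorem}

Before proving the theorem we need two lemmas. In both, $n\ge7$, $\cA$ is a supercharacter theory of $S_n$, and $D=S_n\setminus A_n$.

\begin{lemma}\label{lem:odd1}
If $A_n\setminus\{1\}$ is a superclass, then so is $D$.
\end{lemma}

\begin{proof}
The set $D$ is a union of superclasses; let $K$ be one of them. The function $\one_K*\one_K$ lies in $\cA$ and is supported on $A_n$, so it equals $\alpha\delta+\beta\one_{A_n}$ for some scalars $\alpha$ and $\beta$. Convolving with a nonlinear $\chi\in\Irr(S_n)$ gives
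$$\Big(\sum_{x\in K}\hat\chi(x)\Big)^2=\alpha.$$
There is a self-conjugate partition of $n$, and its character vanishes on $D$. Hence $\alpha=0$. So $\one_K$ is orthogonal to every nonlinear irreducible character, and it is a linear combination of $\one_{S_n}$ and $\sgn$. This forces $K=D$.
\end{proof}

\begin{lemma}\label{lem:odd2}
Suppose that every conjugacy class of $S_n$ contained in $A_n$ is a superclass. Then either $D$ is a superclass or $\rho\in\cA$.
\end{lemma}

\begin{proof}
For each $\chi\in\Irr(S_n)$ we have $\chi+\chi'=2\cdot\one_{A_n}\chi\in\cA$, so $\{\chi,\chi'\}$ is a union of parts. Let $\Sigma$ be the set of $\chi\in\Irr(S_n)$ such that $\chi\ne\chi'$ and $\{\chi\}$ is a part. Then $\Sigma$ contains $\one_{S_n}$ and $\sgn$, and it is closed under $\chi\mapsto\chi'$. For all other parts $X$, the function $\sigma_X$ vanishes on $D$.

Let $z$ be an odd long cycle. By (S3),
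$$\frac{n!}{|K(z)|}=\sum_{\chi\in\Sigma}\chi(z)^2.$$
If the right-hand side is $2$, then $K(z)=D$. We may therefore assume that $\Sigma$ contains a nonlinear character indexed by a hook or a near-hook. We will show that $\rho\in\Sigma$.

For $\chi=\chi^\lambda\in\Sigma$, the function $F=\chi(\chi-\chi')$ lies in $\cA$ and vanishes on $A_n$. Thus $\langle F,\psi'\rangle=-\langle F,\psi\rangle$ for all $\psi\in\Irr(S_n)$, and (S2) gives
\begin{equation}\label{eq:Sigma}
\langle F,\psi\rangle\ne0\quad\text{implies}\quad\psi\in\Sigma.
\end{equation}
For $j=0,1,2$, let
$$d_j=\big\langle F,\Ind_{S_{n-j}}^{S_n}\one\big\rangle=\big\langle\Res_{S_{n-j}}\chi,\ \Res_{S_{n-j}}(\chi-\chi')\big\rangle .$$
Then $d_0=1$, and the decomposition of the two permutation characters gives
\begin{align}
d_1&=1+\langle F,\rho\rangle,\label{eq:d1}\\
d_2&=1+2\langle F,\rho\rangle+\langle F,\chi^{(n-2,2)}\rangle+\langle F,\chi^{(n-2,1,1)}\rangle.\label{eq:d2}
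\end{align}

Let $r$ be the number of removable boxes of $\lambda$. By the branching rule, $d_1=r-1$ if the diagrams of $\lambda$ and $\lambda'$ have $n-1$ boxes in common, and $d_1=r$ otherwise. By \eqref{eq:Sigma} and \eqref{eq:d1}, we have $\rho\in\Sigma$ as soon as $\Sigma$ contains some $\chi^\lambda$ with
\begin{equation}\label{eq:good}
r\ge3,\qquad\text{or}\qquad r=2\ \text{ and }\ |\lambda\cap\lambda'|<n-1.
\end{equation}
Since $n\ge7$, every near-hook satisfies \eqref{eq:good}. So does every hook $\lambda\neq\lambda'$ other than $(n)$ and $(1^n)$, unless $n=2a$ and $\lambda$ or $\lambda'$ is $(a+1,1^{a-1})$.

In this last case we may take $\lambda=(a+1,1^{a-1})$. Then $d_1=1$, so $\langle F,\rho\rangle=0$. The restriction of $\chi$ to $S_{n-2}$ consists of the hooks with leg lengths $a-3$, $a-2$, $a-1$, with multiplicities $1,2,1$. That of $\chi'$ consists of the hooks with leg lengths $a-2$, $a-1$, $a$, with the same multiplicities. Hence $d_2=6-4=2$. By \eqref{eq:d2} and \eqref{eq:Sigma}, the set $\Sigma$ contains $\chi^{(n-2,2)}$ or $\chi^{(n-2,1,1)}$. Both partitions satisfy \eqref{eq:good}, so again $\rho\in\Sigma$.
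\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The four partitions are supercharacter theories. In (2) the parts are $\{\one_{S_n}\}$, $\{\sgn\}$ and the set of nonlinear characters. In (3) they are $\{\one_{S_n}\}$, $\{\sgn\}$ and the sets $\{\chi,\chi'\}$ with $\chi$ nonlinear. The theories (1) and (4) exist for every group.

Now let $\cA$ be any theory, and apply Theorem~\ref{thm:tri}. Case (a) gives (1). Case (b) gives (2), by Lemma~\ref{lem:odd1}. In case (c), Proposition~\ref{prop:cycles} for the coset $A_n$ shows that every even conjugacy class is a superclass. By Lemma~\ref{lem:odd2}, either we have (3), or $c_1=\rho+1\in\cA$. In the latter case Proposition~\ref{prop:cycles} for the coset $D$ gives (4).
\end{proof}

\begin{remark}
The hypothesis that $n$ is large enters only through Theorem~\ref{thm:tri}. Theorems~\ref{thm:A} and \ref{thm:S} hold for every $n\ge7$ for which the conclusion of that theorem is true.
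\end{remark}

\section{Class functions and Cayley graphs}\label{sec:cons}

We give two consequences of the classification that do not mention supercharacters. The algebra \emph{generated} by a class function $f$ is the smallest space that contains $\delta$, $\one_G$ and $f$ and is closed under pointwise products and convolution. It is a supercharacter theory, so Theorems~\ref{thm:A} and \ref{thm:S} give the following.

\begin{corollary}
Let $n$ be sufficiently large.
\begin{enumerate}
\item A class function of $S_n$ that is not constant on the odd permutations generates all class functions of $S_n$.
\item A class function of $A_n$ that is not constant on $A_n\setminus\{1\}$ generates an algebra containing all functions of the cycle type.
\end{enumerate}
\end{corollary}

A Cayley graph of $G$ is \emph{normal} if its connection set is a union of conjugacy classes.

\begin{corollary}
Let $n$ be sufficiently large. A connected distance-regular normal Cayley graph of $A_n$ is complete. One of $S_n$ is complete, or is the complete bipartite graph on the even and odd permutations.
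\end{corollary}

\begin{proof}
Let $d$ be the diameter. The spheres about the identity are unions of conjugacy classes. By distance-regularity, their indicator functions span a convolution algebra. They are therefore the superclasses of a theory with $d+1$ superclasses.

As in the proof of Lemma~\ref{lem:smallK}, the ball of radius $2$ contains an even permutation $h\ne1$ that moves at most six points. Since $A_7$ is simple, some product of a bounded number of conjugates of $h$ is a $3$-cycle. Hence $d=O(n)$. The number of cycle types in $A_n$ is at least the number of partitions of $\lfloor n/2\rfloor$, which grows faster than linearly. So the theory has two superclasses, or it is theory (2) of Theorem~\ref{thm:S}. In the second case the connection set generates $S_n$, so it is $S_n\setminus A_n$.
\end{proof}

\section{The unipotent upper-triangular groups}\label{sec:U}

We close with two elementary observations about the theory used in \cite{BT,BBT}. Its superclasses are indexed by the set partitions of $\{1,\dots,n\}$, viewed as sets of arcs. If $u\in U_n(q)$ lies in the superclass of a set partition, then the principal submatrix of $u-1$ on an interval has rank equal to the number of arcs inside that interval.

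In \cite{BBT} it is asked whether this is the finest integer-valued theory of $U_n(q)$. It almost never is. It is instead characterized by the permutation character
$$\pi_n(u)=q^{\dim\ker(u-1)}$$
of $U_n(q)$ on $\FF_q^n$, which plays the role that $c_1$ plays in Proposition~\ref{prop:cycles}.

\begin{proposition}
Let $q$ be a power of the prime $p$.
\begin{enumerate}
\item For $n\ge2$, the set partition theory is the finest integer-valued theory of $U_n(q)$ if and only if $(n,q)$ is $(2,p)$ or $(3,2)$.
\item The set partition theories form the coarsest family of theories $\cA_n$ of the groups $U_n(q)$ such that $\pi_n\in\cA_n$ and inflation maps $\cA_m\otimes\cA_n$ into $\cA_{m+n}$ for all $m$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Galois orbits on $\Irr(G)$ are the parts of a supercharacter theory \cite{DI}, and $\sigma_X$ is integer-valued exactly when $X$ is a union of such orbits. So we must decide when every part is a single Galois orbit.

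The set partition with one block corresponds to the part consisting of the $(q-1)^{n-1}$ linear characters that are nontrivial on each superdiagonal entry. The Galois orbits in this part have size $p-1$. We therefore need $(n,q)=(2,p)$ or $q=2$. In the first case there are two parts and two Galois orbits.

The group $U_3(2)$ has five irreducible characters and five parts. The group $U_4(2)$ has $16$ irreducible characters and $15$ parts. Its characters are all rational, since it is a semidirect product of two elementary abelian $2$-groups. So one of its parts contains two Galois orbits, and this part inflates to a part of $U_n(2)$ for every $n\ge4$.

(2) The set partition theories have both properties \cite{BBT}. Conversely, given such a family, inflation shows that the rank of each principal submatrix of $u-1$ on an interval is a function in $\cA_n$. These ranks determine the arcs.
\end{proof}

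\begin{thebibliography}{99}

\bibitem{AIM} M. Aguiar et al., \emph{Supercharacters, symmetric functions in noncommuting variables, and related Hopf algebras}, Adv. Math. \textbf{229} (2012), 2310--2337.

\bibitem{ABT} M. Aguiar, N. Bergeron and N. Thiem, \emph{Hopf monoids from class functions on unitriangular matrices}, Algebra Number Theory \textbf{7} (2013), 1743--1779.

\bibitem{BBT} D. Baker-Jarvis, N. Bergeron and N. Thiem, \emph{Antipode and primitive elements in the Hopf monoid of super characters}, arXiv:1302.0865.

\bibitem{BT} N. Bergeron and N. Thiem, \emph{A supercharacter table decomposition via power-sum symmetric functions}, arXiv:1112.4901.

\bibitem{BLLW} S. Burkett, J. Lamar, M. L. Lewis and C. Wynn, \emph{Groups with exactly two supercharacter theories}, Comm. Algebra \textbf{45} (2017), 977--982.

\bibitem{DI} P. Diaconis and I. M. Isaacs, \emph{Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2359--2392.

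\bibitem{FH} H. K. Farahat and G. Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A \textbf{250} (1959), 212--221.

\bibitem{He} A. O. F. Hendrickson, \emph{Supercharacter theory constructions corresponding to Schur ring products}, Comm. Algebra \textbf{40} (2012), 4420--4438.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Ke} J. Keller, \emph{Generalized supercharacter theories and Schur rings for Hopf algebras}, Ph.D. thesis, University of Colorado Boulder, 2014.

\bibitem{La} J. Lamar, \emph{Lattices of supercharacter theories}, Ph.D. thesis, University of Colorado Boulder, 2018.

\bibitem{LM} K. H. Leung and S. H. Man, \emph{On Schur rings over cyclic groups, II}, J. Algebra \textbf{183} (1996), 273--285.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

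\bibitem{Ro} Y. Roichman, \emph{Upper bound on the characters of the symmetric groups}, Invent. Math. \textbf{125} (1996), 451--485.

\end{thebibliography}

\end{document}
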